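\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{extlemma}[theorem]{Extension-Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathfrak F}
\newcommand{\CC}{\mathfrak C}
\newcommand{\K}{\mathfrak K}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pf}{{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{{\sc CARDINAL INVARIANTS FOR SPLITTERS}
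\footnotetext{AMS subject classification: primary 16D70, 16E30, 20K20, 20K35;
secondary 03E75, 20K30\\
Key words and phrases: cotorsion theories, self-splitting modules,
classification by cardinal invariants, Kaplansky's test problems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A module $M$ is a splitter if $\Ext(M,M)=0$. We show that over any ring the
splitters belonging to a cotorsion theory cogenerated by a set are classified
by a fixed set of cardinal invariants, up to a direct summand of bounded
size. For a wide class of cotorsion theories of abelian groups, large
splitters are determined up to isomorphism by their $p$-ranks alone. This
reverses a conclusion of G\"obel and Shelah, whose theorem on prescribing
endomorphism rings of splitters turns out to be incorrect. We also prove in
ZFC that torsion-free $\omega$-splitters are free over their nuclei, which
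they had derived from diamond principles.
\end{abstract}

\section{Introduction}

Free abelian groups and torsion-free cotorsion groups have two things in
common. They satisfy $\Ext(G,G)=0$, and they can be classified by cardinal
numbers. Schultz \cite{Sch} named modules with the first property
\emph{splitters}. Hausen \cite{Ha} had shown that a countable torsion-free
splitter is free over a subring of $\Q$. This paper asks how far the first
property implies the second.

The natural setting is Salce's \cite{Sa} notion of a cotorsion theory
$(\F,\CC)$. The members of $\K=\F\cap\CC$ are splitters, and each splitter
lies in $\K$ for the theory it cogenerates. G\"obel and Shelah \cite{GS}
found the first torsion-free splitters outside the two classical families,
by solving infinite systems of equations along a long chain of groups.
Eklof and Trlifaj \cite{ET} extended the construction to all rings. Thus
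every theory cogenerated by a set has enough injectives and projectives, and
arbitrarily large splitters. For theories not given by a set, see
\cite{ES,Co}.

The structure of $\K$ is known in special cases. These include projective
modules \cite{Ka}, injective modules (see \cite{Zi}), flat cotorsion modules
over commutative noetherian rings \cite{En}, and theories for which $\CC$ is
closed under direct limits \cite{AST}. A general structure theorem seemed to
be ruled out by \cite[\S5]{GS}. It is claimed there that, within a single
cotorsion theory, every ring with free additive group is the endomorphism
ring of arbitrarily large splitters. This claim is incorrect, see
Observation \ref{endo}. (The existence of new splitters and the solution of
Salce's problem in \cite{GS} do not depend on it.) In fact a structure theorem
holds for every theory cogenerated by a set.

\medskip
{\bf Main Theorem \ref{main}} {\it Let $\kappa$ be an infinite cardinal and
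$\Lambda$ a ring with $|\Lambda|\le\kappa$. Let $(\F,\CC)$ be cogenerated by
$\Lambda$-modules of cardinality $\le\kappa$. There is a family of at most
$2^\kappa$ cardinal invariants $d_t$ with the following properties. Every
$M\in\K$ is a direct sum $M_0\oplus M_1$, where $|M_0|\le2^\kappa$ and each
$d_t(M_1)$ is either $0$ or greater than $2^\kappa$. The module $M_1$ is
determined up to isomorphism by the cardinals $d_t(M)$.}

\medskip
So there are at most $(|\alpha|+2)^{2^\kappa}$ isomorphism types of size
$\le\aleph_\alpha$ in $\K$. Both of Kaplansky's test problems have positive
answers for the modules $M_1$. We assume no closure under direct limits and
no existence of envelopes, and the proof is in ZFC.

For abelian groups we can usually remove the summand $M_0$ and name the
invariants. They are the $p$-ranks $r_p(G)=\dim G/pG$, just as for reduced
torsion-free cotorsion groups.

\medskip
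{\bf Theorem \ref{pranks}} {\it Let $(\F,\CC)$ be cogenerated by
torsion-free groups $S$ of size $\le\kappa$, each satisfying
$\bigcap_kn^kS=0$ for some $n\ge1$. Let $G,H\in\K$ have the same $p$-ranks.
Then $G\cong H$ if $|G|>2^\kappa$, and $G\oplus G\cong H\oplus H$ if
$|G|>\kappa$.}

\medskip
This applies to all theories cogenerated by reduced torsion-free groups of
finite rank. Under CH we construct an indecomposable splitter which shows
that the bound $2^\kappa$ is sharp for $\kappa=\aleph_0$ (Example \ref{ch}).

In Section 7 no cotorsion theory is fixed. We prove in ZFC that a
torsion-free group with $\Ext(G,G^{(\omega)})=0$ is free over a subring of
$\Q$. Schultz \cite{Sch} proved this when all direct sums of copies of $G$
are splitters, and \cite[\S7]{GS} treats countable sums assuming diamonds.
We also show that the condition $\lambda^{\aleph_0}=\lambda$ in the
construction of \cite{GS} cannot be avoided. Together the results give a
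complete picture above the continuum for the theory cogenerated by a non-free
torsion-free group of finite rank whose subgroups of rank $1$ are cyclic:

\medskip
{\it For $\lambda>2^{\aleph_0}$ this theory has exactly one splitter of size
$\lambda$ if $\lambda^{\aleph_0}=\lambda$, and none otherwise.}

\medskip
Several ideas are borrowed. Going back and forth along families of submodules
comes from Hill's proof of Ulm's theorem for totally projective groups, see
\cite[Ch.~XII]{Fu}. Strong submodules are used as in \cite{BET}, and
Theorem \ref{pranks} is in the spirit of Bass's theorem on big projective
modules \cite{Ba}. The coding in Lemma \ref{code} adapts a familiar argument
against uniformization, compare \cite[Ch.~II, \S4]{Sh}. The main new steps are
the Extension-Lemma \ref{ext} and Lemma \ref{embed}.

\section{Cotorsion theories and strong submodules -- definitions and known
tools}

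Modules are right modules over a ring $\Lambda$, maps act on the left, and
$\Ext=\Ext^1_\Lambda$. Given a set $\Phi$ of modules, put
\begin{align*}
\CC&=\{C:\Ext(S,C)=0\text{ for all }S\in\Phi\},\\
\F&=\{F:\Ext(F,C)=0\text{ for all }C\in\CC\}.
\end{align*}
As in \cite{Sa,GS} we say that $\Phi$ \emph{cogenerates} $(\F,\CC)$; in
\cite{GT} the word is `generates'. We fix an infinite cardinal
$\kappa\ge|\Lambda|$ with $|S|\le\kappa$ for all $S\in\Phi$, and write
$$\theta=2^\kappa,\qquad \K=\F\cap\CC .$$
We may assume $|\Phi|\le\theta$. For $S\in\Phi$ fix a presentation
$S=E_S/K_S$ with $E_S$ free of size $\le\kappa$. Then $C\in\CC$ if and only if
all maps $K_S\to C$ extend to $E_S$.

A submodule $A\subseteq B$ is \emph{strong}, written $A\le B$, if
$B/A\in\F$. A \emph{strong embedding} is an embedding with strong image. A
module is \emph{filtered} by a class if it is the union of a continuous
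well-ordered chain which starts at $0$ and has its successive factors in that
class.

\begin{theorem}[\cite{ET}; see {\cite[Ch.~6]{GT}}]\label{et}\mbox{}
\begin{enumerate}
\item Modules filtered by $\F$ belong to $\F$. In particular $\le$ is
transitive.
\item Every member of $\F$ is a summand of a module filtered by
$\Phi\cup\{\Lambda\}$.
\item For every module $A$ there is $C\in\CC$ with $A\le C$ and
$|C|\le(|A|+2)^\kappa$.
\end{enumerate}
\end{theorem}

The bound in (iii) can be read off the construction. It has $\kappa^+$ steps,
and each step is a pushout which extends all maps from the modules $K_S$ into
the module built so far.

\begin{theorem}[\cite{ST}; see {\cite[7.10, 7.13]{GT}}]\label{hill}
Every $M\in\F$ has a family $\HH$ of submodules such that
\begin{enumerate}
\item $0,M\in\HH$, and $\HH$ is closed under arbitrary sums and intersections;
\item $N\le N'$ whenever $N\subseteq N'$ are in $\HH$;
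\item every subset $X\subseteq M$ lies in some $N\in\HH$ with
$|N|\le|X|+\kappa$.
\end{enumerate}
\end{theorem}

We call $\HH$ a \emph{Hill family} on $M$. The exact sequence
$$\Hom(B,C)\to\Hom(A,C)\to\Ext(B/A,C)\to\Ext(B,C)$$
gives a test for strong submodules.

\begin{observation}\label{test}
If $A\le B$, then every map from $A$ to a member of $\CC$ extends to $B$. The
converse holds if $A\subseteq B\in\F$.
\end{observation}

\begin{lemma}\label{summand}
Every subset $X$ of a module $M\in\K$ lies in a direct summand of size at
most $(|X|+2)^\kappa$.
\end{lemma}

\pf Let $\nu=(|X|+2)^\kappa$, so that $\nu^\kappa=\nu\ge\theta$. In a Hill
family choose an increasing chain $N_\xi$ $(\xi<\kappa^+)$ of members of size
$\le\nu$ such that $X\subseteq N_0$ and each map $K_S\to N_\xi$ extends to a
map $E_S\to N_{\xi+1}$. The union $N$ is in $\CC$, and $M/N\in\F$. Hence
$\Ext(M/N,N)=0$. \eop

\section{The Extension-Lemma}

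We measure a module by counting how often a given map factors through it.

\begin{definition}
Let $\varphi:Y\to C$ be a homomorphism with $|Y|\le\kappa$, $C\in\CC$ and
$|C|\le\theta$. A subset $X$ of a module $M$ \emph{blocks} $\varphi$ if there
are no maps $\alpha:Y\to M$ and $\beta:M\to C$ with
$$\beta\alpha=\varphi\quad\text{and}\quad X\subseteq\ker\beta .$$
Let $d_\varphi(M)$ be the least cardinality of a subset of $M$ which blocks
$\varphi$. For $\varphi=0$ put $d_\varphi(M)=\infty$.
\end{definition}

For example, the canonical map $\Z\to\Z/p\Z$ gives the $p$-rank of an abelian
group. If $\varphi\ne0$, then $d_\varphi(M)\le|M|$. We also have
\begin{equation}\label{mono}
d_\varphi(M_1)\le d_\varphi(M_0\oplus M_1)\le d_\varphi(M_1)+|M_0|.
\end{equation}
For the first inequality project a blocking set to $M_1$, and for the second
add $M_0$ to a blocking set.

Up to isomorphism there are at most $\theta$ epimorphisms $Y\to S$ with
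$|Y|\le\kappa$ and $S\ne0$. For each of them use Theorem \ref{et}(iii) to fix
a strong embedding $S\to C$ with $C\in\CC$ and $|C|\le\theta$. The composite
maps
$$t:Y\longrightarrow S\longrightarrow C$$
are our \emph{test maps}, and the cardinals $d_t(M)$ are the
\emph{invariants} of $M$.

\begin{lemma}\label{avoid}
Let $\varphi:Y\to C$ satisfy $d_\varphi(M)>\nu\ge\theta$. Let $X\subseteq M$
have size $\le\nu$, and let $\rho:M\to C$ be any homomorphism. Then there are
$\alpha:Y\to M$ and $\beta:M\to C$ with
$$\beta\alpha=\varphi,\qquad X\subseteq\ker\beta,\qquad\rho\alpha=0.$$
\end{lemma}

\pf By recursion on $\eta<\theta^+$ choose factorizations
$\varphi=\beta_\eta\alpha_\eta$ through $M$ such that $\beta_\eta$ vanishes on
$X\cup\bigcup_{\xi<\eta}\alpha_\xi(Y)$. This is possible because the set has
size $\le\nu$. Since $|\Hom(Y,C)|\le\theta^\kappa=\theta$, there are
$\xi<\eta$ with $\rho\alpha_\xi=\rho\alpha_\eta$. Take
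$\alpha=\alpha_\eta-\alpha_\xi$ and $\beta=\beta_\eta$. \eop

Call a submodule $P\subseteq M$ \emph{$\nu$-full} if it blocks every test map
$t$ with $d_t(M)\le\nu$. Any submodule containing $P$ is then $\nu$-full too.

\begin{lemma}\label{full}
Let $P\le M$.
\begin{enumerate}
\item If $P$ blocks all test maps, then $P=M$.
\item Let $P$ be $\nu$-full. If $\varphi=\beta\alpha:Y\to M\to C$ is as in the
definition and $\beta(P)=0$, then $d_\varphi(M)>\nu$.
\end{enumerate}
\end{lemma}

\pf A Hill family on $M/P$ shows that each subset of $M$ of size $\le\kappa$
lies in a submodule $Y_1$ with $|Y_1|\le\kappa$ and $P+Y_1\le M$. Suppose that
$S=(P+Y_1)/P\ne0$, and let $t:Y_1\to S\to C_1$ be the corresponding test map.
The map $P+Y_1\to S\to C_1$ extends to $M$, so $P$ does not block $t$. This
proves (i).

For (ii) take $Y_1\supseteq\alpha(Y)$. If $S=0$, then $\varphi=0$. Otherwise
$d_t(M)>\nu$ by fullness. The map $S\to C$ induced by $\beta$ extends to some
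$\gamma:C_1\to C$, and $\varphi=\gamma t\alpha$. So every set blocking
$\varphi$ also blocks $t$. \eop

\begin{extlemma}\label{ext}
Let $M,M'\in\K$ have the same invariants, and let $\HH$ be a Hill family on
$M$. Let $f:P\to P'$ be an isomorphism with $P\le M$ and $P'\le M'$. Suppose
that $P$ is $\nu$-full for some $\nu\ge|P|+\theta$, and that $P$ contains some
$N\in\HH$ with $|P/N|\le\kappa$. Then for every $x\in M$ the map $f$ extends
to a strong embedding $g:P_1\to M'$, where $x\in P_1\in\HH$ and
$|P_1/P|\le\kappa$.
\end{extlemma}

\pf We may assume $x\notin P$, except when $P=M$, in which case there is
nothing to prove. By Observation \ref{test}, $f$ extends to $u:M\to M'$ and
$f^{-1}$ extends to $v:M'\to M$. The endomorphism $w=1-vu$ of $M$ vanishes
on $P$.

Closing off in $\omega$ steps we find $Y\in\HH$ of size $\le\kappa$ with
$x\in Y$, $P\subseteq N+Y$ and $w(Y)\subseteq Y$. Put
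$$P_1=P+Y=N+Y\in\HH,\qquad S=P_1/P .$$
Then $w(P_1)\subseteq Y$. Let $t:Y\to S\overset{\varepsilon}{\to}C$ be the test
map belonging to $Y\to S$. As $P_1\le M$, the map $P_1\to S\to C$ extends to
some $\sigma:M\to C$. It vanishes on $P$ and agrees with $t$ on $Y$. Hence $P$
does not block $t$, and so $d_t(M')=d_t(M)>\nu$.

Apply Lemma \ref{avoid} in $M'$ to the set $u(P_1)$ and the map $\sigma v$. We
get $\alpha:Y\to M'$ and $\beta:M'\to C$ with
$$\beta\alpha=t,\qquad\beta u(P_1)=0,\qquad\sigma v\alpha=0 .$$
Now define
$$g=u+\alpha w:P_1\to M',\qquad\tau=\sigma v+\beta:M'\to C .$$
The map $g$ extends $f$, and on $P_1$ we have
$$\tau g=\sigma vu+\beta\alpha w=\sigma(1-w)+\sigma w=\sigma .$$
In particular $\tau(P')=0$. The induced maps $\bar g:S\to M'/P'$ and
$\bar\tau:M'/P'\to C$ satisfy $\bar\tau\bar g=\varepsilon$. Therefore $\bar g$
is injective, and so is $g$.

Every map from $S$ to a member of $\CC$ factors through the strong embedding
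$\varepsilon$, hence through $\bar g$. Since $M'/P'\in\F$, Observation
\ref{test} shows that the cokernel $M'/g(P_1)$ of $\bar g$ is in $\F$. \eop

\section{Classifying splitters over any ring}

Call $M\in\K$ \emph{big} if each invariant $d_t(M)$ is either $0$ or greater
than $\theta$. The zero module counts as big.

\begin{mtheorem}\label{main}\mbox{}
\begin{enumerate}
\item Big modules in $\K$ are isomorphic if and only if they have the same
invariants.
\item Every $M\in\K$ is a direct sum $M_0\oplus M_1$ with $|M_0|\le2^\kappa$
and $M_1$ big. In any such decomposition $d_t(M_1)=d_t(M)$ if
$d_t(M)>2^\kappa$, and $d_t(M_1)=0$ otherwise.
\end{enumerate}
\end{mtheorem}

\pf (i) Let $M,M'$ be big with the same invariants $d_t$, and put
$\lambda=\sup_td_t$. Fix Hill families $\HH,\HH'$ on $M,M'$. If $\lambda=0$,
then $M=M'=0$ by Lemma \ref{full}(i). Otherwise $\lambda>\theta$, and some
member of $\HH$ of size $\le\lambda$ blocks all test maps. The same lemma then
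gives $|M|=\lambda$, and likewise $|M'|=\lambda$.

List the elements of $M$ in order type $\lambda$. For each $t$ list a set
blocking $t$ in order type $d_t$. Index these lists by $i<\theta$, allowing
repetitions, and do the same in $M'$. We construct a continuous increasing
chain of isomorphisms
$$f_\delta:P_\delta\to P'_\delta\quad(\delta\le\lambda),\qquad
P_\delta\in\HH,\quad P'_\delta\in\HH',\quad|P_\delta|\le|\delta|+\kappa,$$
beginning with $P_0=P'_0=0$. For $\delta=\theta\cdot\xi+i$ we require that
$P_{\delta+1}$ and $P'_{\delta+1}$ contain the $\xi$-th entries of the $i$-th
lists, if these exist. At limits we take unions, which stay in the Hill
families.

Suppose $f_\delta$ is given, and let $\nu=|\delta|+\theta$. If $d_t\le\theta$,
then $d_t=0$ and the empty set blocks $t$. If $\theta<d_t\le\nu$, then the
ordinal product $\theta\cdot d_t$ equals $d_t$ and is $\le\delta$, so the lists
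belonging to $t$ have been exhausted. Thus $P_\delta$ and $P'_\delta$ are
$\nu$-full.

Apply the Extension-Lemma $\omega$ times, alternately from $M$ to $M'$ and from
$M'$ to $M$, including the two required elements in the first two steps. Its
hypotheses persist with $N=P_\delta$ or $N=P'_\delta$. Let $f_{\delta+1}$ be
the union of the resulting maps. Its domain is the union of a chain in $\HH$
and its image is the union of a chain in $\HH'$, as required. In the end
$f_\lambda$ is an isomorphism from $M$ onto $M'$.

(ii) By Lemma \ref{summand} there is a $\theta$-full summand $M_0$ of size
$\le\theta$. Let $M_1$ be a complement. If $d_t(M)\le\theta$, then $M_0$
blocks $t$, so $t$ does not factor through $M_1$ and $d_t(M_1)=0$. The
remaining statements follow from (\ref{mono}). \eop

\begin{corollary}
Up to isomorphism $\K$ has at most $(|\alpha|+2)^{2^\kappa}$ members of
cardinality $\le\aleph_\alpha$.
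\end{corollary}

\pf There are at most $2^\theta$ choices for $M_0$, and at most $|\alpha|+2$
for each invariant of $M_1$. \eop

Next we answer Kaplansky's test problems.

\begin{corollary}
Let $M,M'\in\K$ be big.
\begin{enumerate}
\item If each is isomorphic to a summand of the other, then $M\cong M'$.
\item $M\cong M\oplus M$. Hence $M\oplus M\cong M'\oplus M'$ implies
$M\cong M'$.
\end{enumerate}
\end{corollary}

\pf Part (i) follows from (\ref{mono}). For (ii) it is enough to show
$d_t(M\oplus M)\le d_t(M)$ for each test map $t:Y\to C$. Let
$\nu=d_t(M)+\theta$. Choose a $\nu$-full $P\le M$ of size $\le\nu$; if
$d_t(M)=0$, we can and do take $P=0$. We claim that $P\oplus P$ blocks $t$,
which gives the inequality in both cases.

Otherwise $t=\varphi_1+\varphi_2$, where neither $\varphi_i$ is blocked by $P$
in $M$. Then $d_{\varphi_i}(M)>\nu$ by Lemma \ref{full}(ii). Write
$\varphi_1=\beta_1\alpha_1$ with $\beta_1(P)=0$. By Lemma \ref{avoid} write
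$\varphi_2=\beta_2\alpha_2$, where $\beta_2$ vanishes on $P\cup\alpha_1(Y)$
and $\beta_1\alpha_2=0$. Then $t=(\beta_1+\beta_2)(\alpha_1+\alpha_2)$. So $P$
does not block $t$ in $M$, contrary to fullness. \eop

\section{Splitters which are determined by their $p$-ranks}

From now on $\Lambda=\Z$. Then $\F$ is closed under subgroups and $\CC$ under
quotients. A torsion-free group $S$ is \emph{$n$-reduced} if
$\bigcap_kn^kS=0$, and \emph{finitely reduced} if this holds for some $n\ge1$.

\begin{theorem}\label{pranks}
Let $\Phi$ consist of finitely reduced torsion-free groups of size
$\le\kappa$. Let $G,H\in\K$ satisfy $r_p(G)=r_p(H)$ for all primes $p$.
\begin{enumerate}
\item[(a)] If $|G|>2^\kappa$, then $G\cong H$.
\item[(b)] If $|G|>\kappa$, then $G\oplus G\cong H\oplus H$.
\end{enumerate}
\end{theorem}

A reduced torsion-free group $S$ of finite rank is finitely reduced, because
the descending chain of pure subgroups $\bigcap_k(n!)^kS$ stops at a divisible
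group. The hypothesis also holds for an arbitrary set $\Phi$ of torsion-free
groups as soon as $\Z[1/n]\notin\F$ for one $n$. The remaining theories are
covered only by Theorem \ref{main}.

Assume the hypothesis on $\Phi$ for the rest of this section. Intersecting
with the filtration from Theorem \ref{et}(ii), we see that every $A\in\F$ is
filtered by subgroups of members of $\Phi\cup\{\Z\}$. So $A$ is torsion-free,
and every subgroup of rank $1$ embeds in one of the factors. In particular $A$
is reduced. It follows that
\begin{equation}\label{size}
|A|\le\kappa+\sup\nolimits_pr_p(A)\qquad(A\in\F).
\end{equation}
Indeed, some $N\le A$ of at most this size satisfies $N+pA=A$ for all $p$, and
then $A/N\in\F$ is divisible, hence $0$.

To treat both parts together, fix $H\in\K$ and a cardinal $\chi<|H|$ such that
either
\begin{center}
(a) $\chi=2^\kappa$,\qquad or\qquad (b) $\chi=\kappa$ and $H$ has the form
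$H_1\oplus H_1$.
\end{center}
\emph{Small} will mean of size $\le\chi$. For a cardinal $\nu$ let
$R_\nu=\Z[1/p:r_p(H)\le\nu]$. For a subring $R\subseteq\Q$ and torsion-free
$A$ we write $RA=R\otimes A\supseteq A$.

\begin{definition}
A subgroup $P\le H$ is \emph{good} if $\nu=|P|+\chi<|H|$ and $H/P$ is an
$R_\nu$-module. We call $R_\nu$ the \emph{ring of} $P$. A map $S\to H$ is
\emph{strong modulo} $P$ if the composite $S\to H/P$ is a strong embedding.
\end{definition}

Let $P$ be good with ring $R$, and let $\Pi$ be the set of primes which are
not invertible in $R$. Then $\Pi\ne\emptyset$ by (\ref{size}), and
$r_p(H/P)>\nu$ for $p\in\Pi$. Since $R$ embeds in $H/P$, all free $R$-modules
are in $\F$.

If $P\subseteq P_1\le H$ and $|P_1|\le\nu$, then $P_1$ is good with the same
ring. Moreover a map $j:S\to H$ which is strong modulo $P_1$ is strong modulo
$P$, because $(P_1+jS)/(P+jS)\cong P_1/P\in\F$.

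\begin{lemma}\label{embed}
Let $P$ be good with ring $R$. For every finitely reduced $R$-module $S\in\F$
of size $\le\kappa$ there is a map $S\to H$ which is strong modulo $P$.
\end{lemma}

\pf Bars denote images modulo $P$. By the preceding remark we may enlarge $P$
within size $\nu$. We may assume that $S\ne0$, and that $S$ is $n$-reduced for
a product $n$ of distinct primes from $\Pi$.

\medskip
{\bf Step 1.} We find a summand $B$ of $H$, a Hill family $\HH$ on $\bar B$,
and an $R$-module $Y\in\F$ of size $\le\kappa$ containing $S$, such that
$r_p(\bar B)>\kappa$ for $p\in\Pi$ and the following holds.
\begin{enumerate}
\item[$(*)$] For each $N\in\HH$ of size $\le\kappa$ there is an embedding
$\iota:Y\to\bar H$ such that $N\cap\iota Y=0$, $N+\iota Y\le\bar H$, and
$\iota|_S$ lifts to a map $S\to H$.
\end{enumerate}
We use two remarks. Every map $S\to H/nH$ lifts to $H$, because
$\Ext(S,nH)=0$. And if a map from $S$ to a torsion-free group is injective
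modulo $p$ for all $p\mid n$, then it is injective, because its kernel is pure
and lies in $nS$.

In case (b) enlarge $P$ to the form $P_1\oplus P_1$ with $P_1\le H_1$. By the
two remarks there is a map $S\to H_1$ which embeds $S$ in the first summand of
$\bar H$. Let $Y$ be a strong subgroup of size $\le\kappa$ of that summand
containing the image of $S$. Let $B$ be the second summand of $H$, with any
Hill family on $\bar B$.

In case (a) let $B=H$. Choose maps $f_\xi:S\to H$ $(\xi<\chi^+)$ such that the
induced map $\bigoplus_\xi S/pS\to\bar H/p\bar H$ is injective for each
$p\mid n$. In a Hill family on $\bar H$ choose $Y_\xi\supseteq\bar f_\xi S$ of
size $\le\kappa$. As $\chi^\kappa=\chi$, the $\Delta$-system lemma leaves us
$\chi^+$ indices for which the $Y_\xi$ intersect pairwise in the same group
$Z$. This group belongs to the Hill family.

For each $p\mid n$, the image of $Z$ in $\bar H/p\bar H$ meets at most $\kappa$
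of the copies of $S/pS$ non-trivially. Discard these indices. The remaining
$\bar f_\xi$ are injective modulo $Z$. Replace $P$ by the preimage of $Z$, and
let $\HH$ be the induced Hill family. Now the $Y_\xi$ intersect pairwise in $0$.
There are only $\chi$ isomorphism types of embeddings $S\to Y_\xi$, so
$\chi^+$ of them have the same type $S\subseteq Y$. A group $N\in\HH$ of size
$\le\kappa$ meets one of these $Y_\xi$ in $0$, and $N+Y_\xi\in\HH$. This gives
$(*)$.

\medskip
{\bf Step 2.} Let $D=(\Q/R)^{(\kappa)}$. We embed $D$ in $\Q\bar B/\bar B$ by
adjoining solutions of equations like those in \cite[\S3]{GS}.

Let $B_R=\{b\in B:Rb\subseteq B\}$. For $p\in\Pi$ we have $B=B_R+pB$, since
every map $R\to B/pB$ lifts to $B$. Let $p_0,p_1,\dots$ list $\Pi$, each prime
occurring infinitely often, and put $m_k=p_0\cdots p_{k-1}$, with $m_0=1$.
Choose recursively $0=W_0\subseteq W_1\subseteq\cdots$ in $\HH$ of size
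$\le\kappa$ and elements $c_{ki}\in B_R$ $(i<\kappa)$ such that the
$\bar c_{ki}$ lie in $W_{k+1}$ and are linearly independent in
$\bar B/(W_k+p_k\bar B)$. In $\Q B$ define
$$z_{0i}=0,\qquad p_kz_{k+1,i}=z_{ki}+c_{ki}.$$
Then $\bar z_{ki}\in\Q W_k$. For $r_i\in R$, almost all zero, we have
\begin{equation}\label{descent}
\sum_ir_i\bar z_{k+1,i}\in\bar B+\Q W_k\quad\Longrightarrow\quad
r_i\in p_kR\text{ for all }i .
\end{equation}
To see this multiply by $p_k$. We obtain
$\sum_ir_i\bar c_{ki}\in(p_k\bar B+\Q W_k)\cap\bar B=p_k\bar B+W_k$.

Let $L_k=W_k+\sum_iR\bar z_{ki}$, $L=\bigcup_kL_k$ and $W=\bigcup_kW_k\in\HH$.
By (\ref{descent}) and the defining equations, $L_{k+1}\cap\Q W_k=L_k$. Hence
$L_{k+1}/L_k$ embeds in $p_k^{-1}(W_{k+1}/W_k)\in\F$, and so $L\in\F$. Also
$L\cap\bar B=W$, since $W$ is pure in $\bar B$.

Send $r/m_k+R$ in the $i$-th coordinate of $D$ to $rz_{ki}+B$. Since
$c_{ki}\in B_R$, this defines a homomorphism $\zeta:D\to\Q B/B$. The induced
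map $\bar\zeta:D\to\Q\bar B/\bar B$ has image $(L+\bar B)/\bar B$. It is
injective: by (\ref{descent}), an element of the kernel with denominator
$m_{k+1}$ can be written with denominator $m_k$, and so on down to $m_0$.

\medskip
{\bf Step 3.} Choose a free $R$-submodule $E$ of $Y$ such that $X=S\oplus E$
has full rank in $Y$. The torsion $R$-module $Y/X$ embeds in $D$, so there is
$\delta:Y\to D$ with kernel $X$. As $\Ext(Y,B)=0$, the map $\zeta\delta$ lifts
to $u:Y\to\Q B$. Then
$$u(X)\subsete B,\qquad\bar u^{-1}(\bar B)=X,\qquad\bar u(Y)\subseteq L+\bar B.$$
Choose $N\in\HH$ of size $\le\kappa$ with $W\subseteq N$ and
$\bar u(Y)\subseteq L+N$. We have $\bar u(X)\subseteq(L+N)\cap\bar B=N$.
Moreover $L+N\in\F$, because $(L+N)/L\cong N/W$.

Take $\iota$ from $(*)$. The homomorphism
$$N\oplus\iota Y\to L+N,\qquad a+\iota y\mapsto a+\bar u(y)$$
has kernel $(\iota-\bar u)X$, and $\iota-\bar u$ is injective on $X$. Therefore
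$$(\iota-\bar u)S\le(\iota-\bar u)X\le N\oplus\iota Y\le\bar H .$$
Both $\iota|_S$ and $\bar u|_S$ lift to $H$, and the difference of the lifts
is the required map. \eop

\begin{lemma}\label{grow}
Let $P$ be good with ring $R$. Let $A\supseteq P$ be a group such that $A/P$ is
a small $R$-module in $\F$. Then the inclusion $P\to H$ extends to a strong
embedding $A\to H$. In particular, every small $R$-module in $\F$ has a map to
$H$ which is strong modulo $P$.
\end{lemma}

\pf Let $\HH$ consist of the preimages in $H$ of a Hill family on $H/P$.

First suppose that $S=A/P$ is finitely reduced of size $\le\kappa$, and let
$\pi:A\to S$ be the projection. Extend the inclusion to $g:A\to H$. Choose
$N\in\HH$ with $gA\subseteq N$ and $N/P$ small, and a map $j:S\to H$ which is
strong modulo $N$. Then $e=g+j\pi$ is injective, $N+eA=N+jS\le H$, and
$(N+eA)/eA\cong N/P$. So $e$ is strong.

In general $A$ is the union of a continuous chain $A_\xi$
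$(\xi\le\eta<\chi^+)$ with $A_0=P$, whose factors are $R$-modules of the kind
just treated. We construct continuous chains of groups $N_\xi\in\HH$ with
$N_\xi/P$ small, and of embeddings $e_\xi:A_\xi\to N_\xi$. Start with $N_0=P$.
At a successor step, apply the first case over $N_\xi$ to the pushout of
$A_{\xi+1}$ and $N_\xi$ along $A_\xi$. This gives $e_{\xi+1}$ with
$$e_{\xi+1}^{-1}(N_\xi)=A_\xi,\qquad N_\xi+e_{\xi+1}A_{\xi+1}\le H.$$
Let $N_{\xi+1}$ contain the last sum. The groups $N_\xi/e_\xi A_\xi$ form a
continuous chain with factors $N_{\xi+1}/(N_\xi+e_{\xi+1}A_{\xi+1})\in\F$.
Hence $e_\eta A\le N_\eta\le H$.

For the last assertion take $A$ to be a split extension of $P$. \eop

{\bf Proof of Theorem \ref{pranks}.} In case (b) replace $G,H$ by their
squares. By (\ref{size}) the two groups have the same cardinality
$\lambda>\chi$. They define the same rings $R_\nu$, and the lemmas apply to
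both. Fix Hill families on $G$ and $H$.

The first task is to find an isomorphism between small good subgroups. Let
$R=R_\chi$. Choose small members $P\le G$ and $N\le H$ of the Hill families
which contain bases modulo $p$ for all $p$ with $r_p(G)\le\chi$. They are good
with ring $R$. We claim that
\begin{equation}\label{local}
RA\in\F\quad\text{for all small }A\in\F .
\end{equation}
Write $A=E/K$ with $E$ small and free. By Lemma \ref{grow} there is a strong
embedding $RK\to H/N$. As $H/N$ is an $R$-module in $\CC$, it extends to
$h:RE\to H/N$. The induced map $RA\to(H/N)/h(RK)$ has its image in $\F$. Its
kernel is isomorphic to $\ker h\subseteq RE\in\F$. This proves (\ref{local}).

Both $RP/P$ and $RH/H$ are isomorphic to the direct sum of the groups
$\Z(p^\infty)^{(r_p(H))}$, taken over the primes invertible in $R$. By
(\ref{local}) an isomorphism between them lifts to $u:RP\to RH$. Then
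$u^{-1}(H)=P$ and $H+u(RP)=RH$. Enlarge $N$, keeping it small, so that
$uP\subseteq N$. Let $j:RP\to H$ be strong modulo $N$. Since $RN\cap H=N$, the
map
$$N\oplus j(RP)\to RN,\qquad a+jy\mapsto a+uy$$
is onto with kernel $(j-u)P$. So $f=(j-u)|_P$ is an embedding whose cokernel is
an extension of $H/(N+j(RP))$ by $RN$. Both are $R$-modules in $\F$. Hence $fP$
is good.

Now consider any isomorphism between good subgroups of $G$ and $H$, each of
which contains a member of the Hill family with small factor. By Lemma
\ref{grow} we can extend it so that its domain is in the Hill family and
contains a prescribed small set. The domain grows by a small factor, and the
image is again good. The same holds for the inverse. Alternating $\omega$ times
gives an isomorphism between members of the two Hill families.

List both groups in order type $\lambda$, and for each $p$ list bases modulo
$p$ in order type $r_p(G)$. Starting above $f$, build a continuous chain of
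isomorphisms $P_\delta\to P'_\delta$ $(\delta<\lambda)$ between members of the
Hill families. We require that these have size $\le|\delta|+\chi$ and contain
all listed elements of index $<\delta$. If $r_p(G)\le|\delta|+\chi$, then
$G/P_\delta$ and $H/P'_\delta$ are $p$-divisible. So the subgroups are good and
the construction continues. The union is an isomorphism $G\to H$. \eop

\section{Endomorphism rings and an indecomposable splitter}

The next observation is the exact sequence underlying Warfield's formula for
the $p$-rank of $\Ext$ \cite{Wa}.

\begin{observation}\label{endo}
If $G$ is a torsion-free splitter and $p$ is a prime, then
$\End G/p\End G\cong\End(G/pG)$.
\end{observation}

\pf Apply $\Hom(G,-)$ to $0\to G\overset{p}{\to}G\to G/pG\to0$. \eop

The right-hand side is the ring of all endomorphisms of a vector space. Hence
$\Z\times\Z$, for example, is not the endomorphism ring of a torsion-free
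splitter. This contradicts the Example in \cite[\S5]{GS} (we refer to the arXiv
version). The splitters considered there belong to theories cogenerated by
countable groups. By Lemma \ref{summand}, those of size $>2^{\aleph_0}$ are all
decomposable.

At the size $2^{\aleph_0}$ itself, indecomposable splitters of infinite
$p$-rank can exist.

\begin{example}[CH]\label{ch}
Fix a prime $p$, and let $\Phi$ represent the countable reduced torsion-free
$\Z_{(p)}$-modules. Then $\K$ contains an indecomposable group $G$ of size
$\aleph_1$. The group $H=G\oplus G$ has the same $q$-rank as $G$ for every
prime $q$, and $G\oplus G\cong H\oplus H$, but $G\not\cong H$.
\end{example}

\pf We build a continuous chain of countable $\Z_{(p)}$-modules $G_\alpha$
$(\alpha<\omega_1)$ with $G_0=0$ and non-zero factors in $\Phi$. Let $G$ be the
union. At stage $\alpha$ we are given $0\ne S\in\Phi$ and an extension
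$$0\to G_\alpha\to X_0\to S\to0,$$
and we shall have $X_0\subseteq G_{\alpha+1}$. By CH we can arrange that each
element of each $\Ext(S,G_\beta)$ induces the extension at some stage
$\alpha\ge\beta$. Every element of $\Ext(S,G)$ comes from some $G_\beta$, so
$G\in\K$.

To define $G_{\alpha+1}$ we use the $p$-adic completions $\widehat{X}_0$ and
$\widehat S$. Choose bases of $\Q\widehat{X}_0$ and $\Q\widehat S$ over the
field $\Q_p$ of $p$-adic numbers. Let $k_0\subseteq\Q_p$ be a countable
subfield containing all coordinates of elements of $X_0$ and $S$. Choose
$p$-adic integers $\pi_{ln}$ $(l,n<\omega)$ which are algebraically independent
over $k_0$, and put $k_{l+1}=k_l(\pi_{ln}:n<\omega)$. Given $X_l$, enumerate
$X_l\setminus G_\alpha$ as $x_{ln}$ $(n<\omega)$. Set
$$X_{l+1}=\widehat{X}_0\cap\Bigl(\Q X_l+\sum_n\Q\,\pi_{ln}x_{ln}\Bigr),\qquad
G_{\alpha+1}=\bigcup_lX_l .$$
The elements of $X_l$ and their images in $\widehat S$ have coordinates in
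$k_l$. Also $1,\pi_{l0},\pi_{l1},\dots$ are linearly independent over $k_l$.
Comparing coefficients shows by induction that $X_l\to\widehat S$ has kernel
$G_\alpha$. Thus $G_{\alpha+1}/G_\alpha$ embeds in $\widehat S$, so it is
reduced and torsion-free.

In the same way, an element of $G_{\alpha+1}$ with coordinates in $k_{l+1}$
lies in $X_{l+1}$. Looking at the coefficient of $\pi_{ln}$ we get
\begin{equation}\label{link}
a\in X_l\ \text{ and }\ \pi_{ln}a\in G_{\alpha+1}\quad\Longrightarrow\quad
a\in\Q x_{ln}.
\end{equation}

Suppose that $G=A\oplus B$ with $B$ uncountable and $0\ne a\in A$. There are
$\alpha$ and $b\in B$ with $a\in G_\alpha$ and
$b\in G_{\alpha+1}\setminus G_\alpha$. At stage $\alpha$ we have $a+b=x_{ln}$
for some $l,n$. The projection onto $A$ is $p$-adically continuous, so it sends
$\pi_{ln}x_{ln}\in G$ to $\pi_{ln}a$. This element of $G$ is a $p$-adic limit
of multiples of $a$. It lies in $G_{\alpha+1}$, because $G/G_{\alpha+1}\in\F$
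is $p$-reduced. Now (\ref{link}) gives $a\in\Q(a+b)$, which is absurd.

Finally $r_q(G)=0$ for $q\ne p$, and $r_p(G)=\aleph_1$ by (\ref{size}). Apply
Theorem \ref{pranks}(b). \eop

\section{Notes on $\omega$-splitters and on the size of splitters}

The \emph{nucleus} of a torsion-free group $G\ne0$ is the largest subring
$R\subseteq\Q$ over which $G$ is a module. We write $\Pi$ for the set of primes
not invertible in $R$. An \emph{$\omega$-splitter} is a group with
$\Ext(G,G^{(\omega)})=0$, that is, one for which $G^{(\omega)}$ is a splitter.
For an infinite cardinal $\nu$ put
$$T(p,\nu)=\bigoplus_{n\ge1}(\Z/p^n\Z)^{(\nu)} .$$

We use the solution of Baer's problem: a module $G$ over a domain is projective
if $\Ext(G,T)=0$ for all torsion modules $T$. This is due to Griffith \cite{Gr}
for $\Z$; see \cite{ABH} for arbitrary domains. It has the following
consequence.
\begin{equation}\label{baer}
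\text{If }|G|\le\nu\text{ and }
\Ext\Bigl(G,\bigoplus_{p\in\Pi}T(p,\nu)\Bigr)=0,\text{ then $G$ is $R$-free.}
\end{equation}
Indeed, every element of $\Ext(G,T)$ comes from a submodule of $T$ of size
$\le\nu$. Every torsion $R$-module of that size is a quotient of the displayed
sum. The difficulty is the hypothesis $|G|\le\nu$, since the torsion groups
available to us are only as large as $G/pG$. The next lemma supplies it.

\begin{lemma}\label{code}
Let $A$ be torsion-free with $r_p(A)\le\nu$ and $\Ext(A,T(p,\nu))=0$. Then
$|A|\le\nu$.
\end{lemma}

\pf Let $T_n=(\Z/p^n\Z)^{(\nu)}$. The sequences whose $p$-heights tend to
infinity give a non-zero divisible subgroup $D$ of
$\prod_nT_n/\bigoplus_nT_n$. So any function from an independent subset of $A$
to $D$ extends to a homomorphism on $A$. By hypothesis this lifts to
$(h_n):A\to\prod_nT_n$. Each $h_n$ vanishes on $p^nA$. Applying this to a
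single element, we see that $\bigcap_np^nA=0$.

Suppose there are independent elements $a_\xi\in A$ $(\xi<\nu^+)$. Choose
injective functions $\gamma_n:A/p^{n+1}A\to p^{n-1}T_n$. By the above there are
homomorphisms $h_n:A\to T_n$ and integers $n_\xi$ with
$$h_n(a_\xi)=\gamma_n(a_\xi+p^{n+1}A)\qquad(n\ge n_\xi).$$
Pick $\xi\ne\eta$ with $n_\xi=n_\eta=m$ and $a_\xi-a_\eta\in p^mA$. For
$n\ge m$ the equation shows that $a_\xi-a_\eta\in p^nA$ implies
$a_\xi-a_\eta\in p^{n+1}A$. Hence $a_\xi=a_\eta$, a contradiction. \eop

\begin{theorem}
Every torsion-free $\omega$-splitter $G\ne0$ is free over its nucleus.
\end{theorem}

\pf Let $p\in\Pi$ and $\nu=r_p(G)+\aleph_0$. Each $G/p^nG$ is free of rank
$r_p(G)\ge1$ over $\Z/p^n\Z$. So $G^{(\omega)}$ maps onto $T(p,\nu)$, and Lemma
\ref{code} gives $\nu=|G|$. Consequently $G^{(\omega)}$ maps onto
$\bigoplus_{p\in\Pi}T(p,|G|)$, and (\ref{baer}) applies. \eop

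For certain cardinalities a single copy of $G$ already has such quotients. This
gives a version of Hausen's theorem for cardinals such as $\beth_\omega$.

\begin{theorem}\label{spec}
Let $G$ be a torsion-free splitter which is $p$-reduced for all $p\in\Pi$. If
$2^{\aleph_0}\le|G|<|G|^{\aleph_0}$, then $G$ is free over its nucleus.
\end{theorem}

\pf Let $\lambda=|G|$. We first show the following. If $\Pi'$ is a non-empty
set of primes, $r_p(G)=\nu$ for all $p\in\Pi'$, and $\nu^{\aleph_0}>\lambda$,
then $G$ maps onto $\bigoplus_{p\in\Pi'}T(p,\nu)$.

Note that $\nu$ is infinite. For $p\in\Pi'$ choose elements $b^p_{\xi\eta}$
$(\xi,\eta<\nu)$ forming a basis modulo $p$, hence modulo every $p^n$. Let the
support of $g\in G$ be the set of $\xi$ such that some $b^p_{\xi\eta}$ has a
non-zero coefficient in $g$ modulo some $p^n$. It is countable.

The branches of the tree ${}^{<\omega}\nu$ give $\nu^{\aleph_0}$ countably
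infinite subsets of $\nu$ with pairwise finite intersections. A countable set
has infinite intersection with at most $2^{\aleph_0}$ of them. So one of them,
say $\{\xi_k:k<\omega\}$, meets every support in a finite set.

Let $q_k$ $(k<\omega)$ enumerate the powers $p^n$ with $p\in\Pi'$ and $n\ge1$.
For $q_k=p^n$ project $G/q_kG$ onto the span of the $b^p_{\xi_k\eta}$
$(\eta<\nu)$. Together these projections define a map
$G\to\bigoplus_k(\Z/q_k\Z)^{(\nu)}$. The $p$-primary component of the image of
$b^p_{\xi_k\eta}$ is the corresponding basis element, so the map is onto.

Now let $p\in\Pi$. Since $G$ embeds in $\prod_nG/p^nG$, we have
$\lambda<\lambda^{\aleph_0}\le(r_p(G)+2)^{\aleph_0}$. Thus $r_p(G)$ is infinite
and the claim applies to $\Pi'=\{p\}$. Lemma \ref{code} gives
$r_p(G)=\lambda$. If $\Pi\ne\emptyset$, apply the claim to $\Pi'=\Pi$ and use
(\ref{baer}). If $\Pi=\emptyset$, then $G$ is a vector space over $\Q$. \eop

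Theorem \ref{spec} says nothing about splitters smaller than the continuum; for
these see \cite{GS2} and its correction. We finish with the count announced in
the introduction.

\begin{corollary}
Let $\Phi$ be a set of countable torsion-free groups, not all free, each of
which is $p$-reduced for every prime $p$. Let $\lambda>2^{\aleph_0}$. If
$\lambda^{\aleph_0}=\lambda$, then $\K$ has exactly one member of size
$\lambda$ up to isomorphism. Otherwise it has none.
\end{corollary}

\pf Take $\kappa=\aleph_0$. All groups in $\F$ are $p$-reduced for every $p$.
So the argument for (\ref{size}) gives $r_p(G)=|G|$ for uncountable $G\in\F$,
and uniqueness follows from Theorem \ref{pranks}(a). If
$\lambda^{\aleph_0}=\lambda$, then Theorem \ref{et}(iii), applied to
$\Z^{(\lambda)}$, gives existence.

If $\lambda^{\aleph_0}>\lambda$, then a member of $\K$ of size $\lambda$ is
free by Theorem \ref{spec}. Hence all countable free groups are in $\CC$. But
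then the presentation $E_S/K_S$ of every $S\in\Phi$ splits, contrary to the
hypothesis. \eop

\end{document}
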